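\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{df}{\bf Definition}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}
\newtheorem{exa}{\bf Example}

\begin{document}

\title[Elliptic finite-gap potentials]
{Classification of elliptic finite-gap potentials and the integral transformation of Heun's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euler's integral transformation preserves the Hill discriminants of the elliptic form of Heun's equation, and it produces potentials which have finitely many gaps but are not algebro-geometric.
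We prove converses of both facts among all elliptic potentials, with any number of poles of any order.
An elliptic potential has finitely many gaps along one line if and only if either it is a Picard potential, or a translate of it is even, has half-odd-integer couplings with odd sum at the four half-periods, and has only meromorphic solutions at its other poles.
We also show that one Hill discriminant determines a Heun potential, among all elliptic functions with the same period lattice, up to translations, Darboux transformations and Euler's transformation.
\end{abstract}

\maketitle

\section{Introduction}

Hill's equation
\begin{equation}
Hf=\left(-\frac{d^2}{dx^2}+u(x)\right)f=Ef
\label{eq:Hill}
\end{equation}
with a periodic potential $u$ has in general infinitely many spectral gaps.
The classical exceptions, beginning with Lam\'e's, are elliptic functions.

Let $u$ be an elliptic function with periods $\Lambda=2\omega_1\Zint+2\omega_3\Zint$.
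By a {\it line} we mean a set $\ell=x_0+\Rea\gamma$ which contains no pole of $u$, where $\gamma$ is a primitive element of $\Lambda$.
The Hill discriminant $\Delta_\ell(E)$ is the trace of the monodromy of Eq.(\ref{eq:Hill}) for the shift $x\to x+\gamma$ along $\ell$.
The spectrum on $\ell$ is the set $\{E\,|\,\Delta_\ell(E)\in[-2,2]\}$.
It is a union of analytic arcs, and its end points (the points from which an odd number of arcs issue) are the zeros of odd order of $\Delta_\ell^2-4$.
We say that $u$ is {\it finite-gap along $\ell$} if there are finitely many such zeros.
For a real potential on the real line this is the usual notion.

The potential $u$ is {\it algebro-geometric} if $H$ commutes with a differential operator of odd order.
It is a {\it Picard potential} if all solutions of Eq.(\ref{eq:Hill}) are meromorphic in $x$ for all $E$.
Gesztesy and Weikard proved the following.

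\begin{prop} $($\cite{GW}$)$ \label{prop:GW}
An elliptic potential is algebro-geometric if and only if it is a Picard potential.
\end{prop}

For smooth real potentials, finite-gap and algebro-geometric are equivalent conditions (see \cite{GW2}).
For complex potentials they are not.
For instance, the potentials $\sum_{n\geq1}c_ne^{\I nx}$ of Gasymov \cite{Gas} all have the discriminant of $u=0$.
Thus Proposition \ref{prop:GW} does not tell us which elliptic potentials have finitely many gaps.

Elliptic examples which separate the two conditions come from Heun's equation.
Set $\omega_0=0$ and $\omega_2=-\omega_1-\omega_3$.
The elliptic form of Heun's equation is Eq.(\ref{eq:Hill}) with the potential
\begin{equation}
u_l(x)=\sum_{i=0}^3l_i(l_i+1)\wp(x+\omega_i),\qquad l=(l_0,l_1,l_2,l_3)\in\Cplx^4,
\label{eq:ul}
\end{equation}
which is algebro-geometric exactly when $l\in\Zint^4$ \cite{TV}.
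Starting from the integral transformation of Kazakov and Slavyanov \cite{KS}, Takemura obtained the next proposition.

\begin{prop} $($\cite[Theorem 6.3, Proposition 7.8]{Tak}$)$ \label{prop:Tak}
(i) Choose $\alpha_i\in\{-l_i,l_i+1\}$ and set $l'_i=\alpha_i-(\alpha_0+\alpha_1+\alpha_2+\alpha_3)/2$.
Then $u_l$ and $u_{l'}$ have the same discriminant for each period.\\
(ii) If
\begin{equation}
l_0,l_1,l_2,l_3\in\Zint+1/2,\qquad l_0+l_1+l_2+l_3\in2\Zint+1,
\label{eq:half}
\end{equation}
then $u_l$ is finite-gap, although it is not algebro-geometric.
\end{prop}

We call $u_{l'}$ an {\it Euler transform} of $u_l$.
Related spectral symmetries were conjectured by Khare and Sukhatme \cite{KhS} and proved by Ruijsenaars \cite{Rui}.

In this paper we prove converses of both parts of Proposition \ref{prop:Tak} in the class of all elliptic functions.
They involve the following potentials.

\begin{df} \label{df:Heun}
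An elliptic function is of Heun type if a translate of it has the form
\begin{equation}
u_l(x)+\sum_{j=1}^Nm_j(m_j+1)\{\wp(x-p_j)+\wp(x+p_j)\}+C,
\label{eq:Heuntype}
\end{equation}
where $l\in\Cplx^4$, $N\geq0$, $m_j\in\Zint_{\geq1}$, the points $\pm p_j$ are distinct modulo $\Lambda$, and all solutions of Eq.(\ref{eq:Hill}) are meromorphic at $\pm p_j$ for all $E$.
\end{df}

By Duistermaat and Gr\"unbaum \cite{DG}, all solutions are meromorphic at a pole $p$ for all $E$ if and only if
\begin{equation}
u(x)=\frac{m(m+1)}{(x-p)^2}+\sum_{n\geq0}c_n(x-p)^n,\quad m\in\Zint_{\geq1},\quad c_1=c_3=\dots=c_{2m-1}=0.
\label{eq:DG}
\end{equation}
For $l\in\Zint^4$ the potentials in Eq.(\ref{eq:Heuntype}) are the even Picard potentials, which were studied in \cite{Smi,Tre,CWW}.

Our first result is that an elliptic potential is finite-gap along a single line if and only if it is a Picard potential or is of Heun type with $l$ as in Eq.(\ref{eq:half}).
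It is then finite-gap along every line.
These are also the only elliptic potentials for which the generating series of the KdV integrals converges (see Theorem \ref{thm:fingap}).

Our second result concerns an elliptic function with period lattice $\Lambda$ which has the same discriminant as $u_l$ along a single line.
Such a function is obtained from $u_l$ by Euler transforms, a Darboux transformation and a translation (see Theorem \ref{thm:isosp}).
Neither result assumes any symmetry of the potential, or any bound on the number or the order of its poles.

The proofs start from the formal expansion of the Floquet exponent along $\ell$.
Each direction of the lattice transverse to $\ell$ provides a sum of this series, built from the Floquet solutions in that direction.
The sum is unique, and a Galois conjugation then carries information from $\ell$ to all the other lines.
This forces the potential to be even about every pole with non-trivial monodromy.

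The sums are of the kind used in exact WKB analysis \cite{Vor}, and they are related to Fenchel--Nielsen coordinates \cite{HN}; see \cite{BD} for the series in Lam\'e's case.
We prove the estimates that we need directly.
The description of Heun's monodromy by a cubic surface with a symmetry of type $D_4$ is known from the sixth Painlev\'e equation \cite{IIS,CL}.

The paper is arranged as follows.
In section \ref{sec:formal}, we introduce the formal periods.
In section \ref{sec:rows}, we sum them by means of connection matrices.
In section \ref{sec:even}, we study potentials whose KdV densities have no residues.
In section \ref{sec:Heun}, we recall the monodromy of potentials of Heun type.
The two main theorems are proved in sections \ref{sec:fingap} and \ref{sec:isosp}.
The asymptotic estimates are proved in the appendix.

\section{Hill discriminants and formal periods} \label{sec:formal}

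We fix a non-empty finite union $S$ of cosets of $\Lambda$ which contains the poles of $u$.
From now on lines are taken to avoid $S$.
We write $E=-k^2$, so that Eq.(\ref{eq:Hill}) reads $f''=(u+k^2)f$.
The functions $v_\pm=f\pm f'/k$ satisfy $v_\pm'=\pm kv_\pm+uf/k$.
Hence, along a path in $\Cplx\setminus S$, the quantity $\max(|v_+|,|v_-|)$ grows at most by the factor
\begin{equation}
\exp\left(\int|\re(k\,dx)|+\frac1{|k|}\int|u|\,|dx|\right).
\label{eq:growth}
\end{equation}

A function of $k$ is {\it of minimal type} if it is $O(e^{\eta|k|})$ for every $\eta>0$.
It is {\it exponentially small} if it is $O(e^{-c|k|})$ for some $c>0$.
We use three classical consequences of the Phragm\'en--Lindel\"of principle (see \cite{Boas} and \cite[Chapter V]{Tit}).
\begin{itemize}
\item[(P1)] (Carlson) A function which is holomorphic and of minimal type in $\re k\geq R$, and exponentially small on one of the two boundary rays, vanishes identically.
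\item[(P2)] A non-zero entire function $h$ of minimal type satisfies\\
$\limsup_{k\to+\infty}k^{-1}\log|h(k)|=0$.
\item[(P3)] An entire function of exponential type which is of minimal type in $|\re k|\geq1$ and bounded on $\Rea$ is constant.
\end{itemize}

For $P\in S$, let $M_P$ be the local monodromy about $P$ and set $t_P=\tr M_P$.
Applying Eq.(\ref{eq:growth}) to small circles, we see that $t_P$ is an entire function of minimal type.
It is constant if the pole at $P$ is at most double.
We call $P$ {\it trivial} if $M_P=1$ for all $E$.

The Riccati equation $w'+w^2=u+k^2$ has the formal solution
\begin{equation}
w(x,k)=k+\sum_{n\geq1}w_n(x)k^{-n},\quad 2w_1=u,\quad 2w_{n+1}=-w_n'-\sum_{j=1}^{n-1}w_jw_{n-j}.
\label{eq:w}
\end{equation}
The elliptic functions $w_n$ are the conserved densities of the KdV equation.
A {\it cycle} with period $\gamma\in\Lambda$ is a path $\Gamma$ in $\Cplx\setminus S$ from a point $x_0$ to $x_0+\gamma$.
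In particular a line defines a cycle.
The {\it formal period} of $\Gamma$ is
\begin{equation}
\Pi_\Gamma(k)=\gamma k+\sum_{n\geq1}k^{-n}\int_\Gamma w_n\,dx.
\end{equation}
It is odd in $k$.
Indeed, $w(x,k)+w(x,-k)$ is the derivative of the series $-\log\{(w(x,k)-w(x,-k))/2k\}$, whose coefficients are elliptic.

We say that $u$ is {\it residue-free} if all residues of all $w_n$ vanish.
In this case $\Pi_\Gamma$ depends only on $\gamma$, and it is additive in $\gamma$.

Let $w^\circ$ and $\Pi^\circ_\Gamma$ be the sums of the terms with $n\leq\theta|k|$ in these series, where $\theta>0$.
A change of scale $(x,k)\to(x/\delta,k\delta)$ turns any period $\delta\neq0$ into $1$.

\begin{prop} \label{prop:Floq}
Assume $1\in\Lambda$.
Let $K$ be a compact subset of $(\Cplx\setminus S)/\Lambda$ and let $\theta$ be small enough.
For $\re k\geq1$ and $|k|$ large, every horizontal line $\ell$ in $K$ carries solutions $\psi_\pm$ such that $\psi_\pm(x+1)=X^{\pm1}\psi_\pm(x)$ and
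\begin{equation}
\psi_\pm'/\psi_\pm=w^\circ(x,\pm k)+O(e^{-c|k|}),\qquad X=e^{\Pi^\circ_\ell}(1+O(e^{-c|k|})),
\end{equation}
uniformly on $K$, where $c>0$.
Moreover $w^\circ=k+O(1/k)$, and $\Pi_\ell$ is the asymptotic expansion of $\log X$.
\end{prop}

The proof is given in the appendix.
We call $X=X_\ell$ the {\it multiplier} of $\ell$, so that $\Delta_\ell=X+X^{-1}$.
Let $\Mer$ be the field of meromorphic functions of $E\in\Cplx$.
We regard it as a subfield of the field of meromorphic functions on a half-plane $\re k>R$ with $R$ large.

\begin{prop} \label{prop:mult}
(i) A multiplier does not belong to $\Mer$.\\
(ii) Let $X$ and $\tilde X$ be multipliers of two lines with the same period, possibly for different potentials.
If $\Mer(X)=\Mer(\tilde X)$, then $X=\tilde X$.\\
(iii) If $u$ is finite-gap along $\ell$, then $\Pi_\ell$ converges for large $k$ and $\Delta_\ell=2\cosh\Pi_\ell$.
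\end{prop}
\begin{proof}
We take the period to be $1$.
By Eq.(\ref{eq:growth}), a discriminant $\Delta$ is $O(e^{|\re k|})$.
The same then holds for both roots of $z^2-\Delta z+1$.

If $X\in\Mer$, then $X$ is an entire function of $E$ of order at most $1/2$ without zeros.
Hence it is constant, which is false.
This proves (i).

In (ii), the non-trivial automorphism of $\Mer(X)$ over $\Mer$ inverts both $X$ and $\tilde X$.
Thus $h=X/\tilde X+\tilde X/X$ belongs to $\Mer$.
It satisfies $h^2-\Delta\tilde\Delta h+\Delta^2+\tilde\Delta^2-4=0$, so it is entire, and bounded for $|\re k|\leq1$.
It tends to $2$ as $k\to\infty$ in $\re k\geq1$.
By Liouville's theorem $h=2$, that is, $X=\tilde X$.

In (iii), $\Delta^2-4$ is a polynomial in $E$ times the square of an entire function.
Hence $X$ extends to a zero-free holomorphic function on $|k|>R$, and $X(-k)=X(k)^{\pm1}$.
If the sign is $+$, then $X$ is a function of $E$ with $\log|X|=O(|E|^{1/2})$.
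Such a function grows at most like a power of $E$, which is false.
So $X(-k)=X(k)^{-1}$, and $Xe^{-k}$ is bounded in all directions.
It is therefore holomorphic at $k=\infty$, with the value $1$.
The Taylor series of its logarithm is $\Pi_\ell-k$.
\end{proof}

\begin{prop} \label{prop:res}
If $u$ is residue-free, then parallel lines have the same discriminant.
Conversely, if this holds in all directions with at most one exception, then $u$ is residue-free.
\end{prop}
\begin{proof}
Let $u$ be residue-free and let $X,\tilde X$ be the multipliers of two horizontal lines.
Then $(X-\tilde X)e^{-k}$ is exponentially small, and it vanishes by (P1).

For the converse, fix $n$ and consider the measure on $\Cplx/\Lambda$ which gives to each pole the residue of $w_n$ there.
Parallel lines with the same discriminant have the same formal period.
By the residue theorem, every closed geodesic in a non-exceptional direction has measure zero.
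Each character of $\Cplx/\Lambda$ is constant on the closed geodesics of some direction.
So a Fourier coefficient of the measure can be non-zero only for a character which is constant in the exceptional direction.
The measure is then invariant under all translations in that direction.
Since its support is finite, it is zero.
\end{proof}

\section{Monodromy across the rows of poles} \label{sec:rows}

In this section and the next we fix a primitive period $\delta$ and scale it to $1$.
The horizontal straight lines which meet $S$ are called {\it rows}.
They cut the plane into {\it strips}, and $S$ cuts each row into open intervals, called {\it windows}.
Each strip has one multiplier and one pair of solutions $\psi_\pm$.
We normalize $\psi_\pm$ to be equal to $e^{\pm kx}$ at a chosen point of the strip.
By Proposition \ref{prop:Floq} they are holomorphic in $k$ for $\re k\geq1$ and $|k|$ large, and
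\begin{equation}
\psi_\pm=e^{\pm kx}(1+O(1/k)),\qquad\psi'_\pm=\pm ke^{\pm kx}(1+O(1/k)),
\label{eq:psi}
\end{equation}
locally uniformly in the strip.

Let $z$ be a point of a window.
Let $\psi_\pm$ and $\varphi_\pm$ be the solutions in the strips below and above it.
Analytic continuation through $z$ defines a matrix $T(z)$, which depends only on the window, by
\begin{equation}
\psi_\epsilon=T_{+\epsilon}(z)\varphi_++T_{-\epsilon}(z)\varphi_-\qquad(\epsilon=\pm).
\end{equation}
Its determinant is a ratio of Wronskians.
Hence $\det T=1+O(1/k)$, and $\det T$ is the same for all windows of a row.

A cycle $\Gamma$ with period $\gamma$ is {\it ascending} if it starts in a strip and $\im x$ increases strictly along it.
It passes through strips $\Sigma_0,\dots,\Sigma_m=\Sigma_0+\gamma$ and meets the rows at points $z_1,\dots,z_m$.
Modulo $\Lambda$, it meets every strip and every row.
We use in $\Sigma_m$ the translate by $\gamma$ of the point chosen in $\Sigma_0$.
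For a sequence of signs $\epsilon=(\epsilon_0,\dots,\epsilon_m)$ with $\epsilon_m=\epsilon_0$, we set
\begin{equation}
\tau_\epsilon=e^{\epsilon_0k\gamma}\prod_{j=1}^mT_{\epsilon_j\epsilon_{j-1}}(z_j).
\label{eq:tau}
\end{equation}
We write $\tau_\pm$ for the two constant sequences.

Let $M_j$ be the shift by $1$ on the solutions in $\Sigma_j$, and let $X_j$ be the multiplier of $\Sigma_j$.
Then $\tau_\epsilon$ is the trace of the monodromy along $\Gamma$ with the projection
\begin{equation}
(M_j-X_j^{-\epsilon_j})/(X_j^{\epsilon_j}-X_j^{-\epsilon_j})
\label{eq:proj}
\end{equation}
inserted in each strip.
In particular $\tau_\epsilon$ does not depend on the normalizations.

\begin{prop} \label{prop:T}
Let $\re k\geq1$ and let $|k|$ be large.\\
(i) For every point $z$ of a window, $T_{\epsilon'\epsilon}(z)e^{(\epsilon'-\epsilon)kz}$ is of minimal type.\\
(ii) If $\im k\leq0$, then $T_{++}=1+O(1/k)$ and $\tau_+e^{-\Pi^\circ_\Gamma}-1$ is exponentially small.
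If $\im k\geq0$, then $T_{--}=1+O(1/k)$ and $\tau_-e^{\Pi^\circ_\Gamma}-1$ is exponentially small.
\end{prop}

This is also proved in the appendix.
It implies that $\tau_\pm$ are determined by the formal period.

\begin{prop} \label{prop:unique}
(i) Two ascending cycles with the same formal period, possibly for different potentials, have the same $\tau_+$ and the same $\tau_-$.\\
(ii) If $\Pi_\Gamma$ converges, then $\tau_\pm=e^{\pm\Pi_\Gamma}$.
\end{prop}
\begin{proof}
Take the difference of the two functions in question and multiply it by $e^{\mp k\gamma}$.
By Proposition \ref{prop:T}, the result is of minimal type in a half-plane $\re k\geq R$, and it is exponentially small on one boundary ray.
Now apply (P1).
\end{proof}

The next proposition passes from $\Gamma$ to the lines transverse to it.
Let $\Mer_R$ be the field of meromorphic functions on $|E|>R^2$.

\begin{prop} \label{prop:Galois}
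Let $\mathcal K$ be $\Mer$ or $\Mer_R$.
If $\tau_+\tau_-\in\mathcal K$, then $\mathcal K(X_j)=\mathcal K(\tau_+)$ for all $j$.
\end{prop}
\begin{proof}
The field $\mathcal K(X_0,\dots,X_m)$ is a Galois extension of $\mathcal K$.
An automorphism $\sigma$ sends $X_j$ to $X_j^{\epsilon_j}$ for some signs $\epsilon_j$.
When solutions are described by their initial values, the matrices $M_j$ and the matrices of analytic continuation are entire in $E$.
So Eq.(\ref{eq:proj}) shows that $\tau_\pm$ belong to this field and that $\sigma(\tau_\pm)=\tau_{\pm\epsilon}$.
The assumption gives $\tau_\epsilon\tau_{-\epsilon}=\tau_+\tau_-$.

Let $k\to+\infty$ along the real axis.
Then $T_{++}T_{--}\to1$ and $T_{+-}T_{-+}=T_{++}T_{--}-\det T\to0$.
Thus $\tau_+\tau_-\to1$, while $\tau_\epsilon\tau_{-\epsilon}\to0$ unless $\epsilon$ is constant.
Consequently $\sigma$ either fixes all $X_j$ and $\tau_+$, or inverts all $X_j$ and sends $\tau_+$ to $\tau_-$.

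Finally $\tau_+\neq\tau_-$, because $\tau_+\to\infty$ and $\tau_-\to0$ as $\im k\to-\infty$ with $\re k$ fixed.
Hence $X_j$ and $\tau_+$ have the same stabilizer.
\end{proof}

\section{Residue-free potentials} \label{sec:even}

In this section we assume that $u$ is residue-free, except in Proposition \ref{prop:irr} and Theorem \ref{thm:resfree}.
All strips then have the same multiplier $X$.
We apply Proposition \ref{prop:unique} (i) to two ascending cycles which differ only by the window used in one row.
It shows that {\it the entries $T_{++}$ and $T_{--}$ are the same for all windows of a row.}

For a given row we set
\begin{equation}
y=T_{++}T_{--}/\det T,\qquad\beta=T_{-+},\qquad\beta'=T_{+-}.
\end{equation}
From the definitions we have
\begin{equation}
\beta\beta'=(y-1)\det T,\qquad\beta(z+1)=X^2\beta(z),\qquad\tau_+\tau_-=\prod_{j=1}^my_j,
\label{eq:y}
\end{equation}
where $y_j$ belongs to the row of $z_j$.
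For the last equality, note that the product of the determinants $\det T(z_j)$ is $1$.

Let $P\in S$.
We mark the windows to its left and right by $L$ and $R$.
The matrix $T_R-T_L=T_L(M_P-1)$ has zero diagonal, and its determinant is
\begin{equation}
-(\beta_R-\beta_L)(\beta'_R-\beta'_L)=(2-t_P)\det T.
\label{eq:det}
\end{equation}
If $P$ is non-trivial, then $t_P\not\equiv2$.
Otherwise the kernel of $M_P-1$ would be spanned by $\psi_+$ or by $\psi_-$.
This kernel is defined over $\Mer$, so we would have $X\in\Mer$, contrary to Proposition \ref{prop:mult} (i).

If all points of $S$ in a row are trivial, then $\beta$ does not depend on the window.
Eq.(\ref{eq:y}) then gives $\beta=0$ and $y=1$.

Now suppose that the row contains a non-trivial point.
We claim that $y\neq1$.
If $y=1$, then $\beta\beta'=0$ at every window.
The conjugation $X\to X^{-1}$ over $\Mer$ exchanges the lines spanned by $\psi_+$ and $\psi_-$, and likewise for $\varphi_\pm$.
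Hence it exchanges the conditions $\beta=0$ and $\beta'=0$.
So both would hold at every window, and all points of the row would be trivial.
This proves the claim.

For such a row we may define $\mu_P=\beta_R/\beta_L$.
Eqs.(\ref{eq:y}), (\ref{eq:det}) give
\begin{equation}
\mu_P+\mu_P^{-1}=2+\frac{2-t_P}{y-1},\qquad\prod_P\mu_P=X^2,
\label{eq:mu}
\end{equation}
where the product runs over the non-trivial points of the row modulo $1$.

We first exclude poles of higher order.
The following local statement holds for any potential, and is proved in the appendix.

\begin{prop} \label{prop:irr}
If $u$ has a pole of order at least three at $P$, then $t_P$ is not constant.
\end{prop}

\begin{prop} \label{prop:double}
Let $u$ be residue-free and let $\Gamma$ be an ascending cycle.
All poles of $u$ are at most double if and only if $\tau_+\tau_-$ is algebraic over $\Cplx(X)$.
\end{prop}
\begin{proof}
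We work in an algebraic closure of the field of meromorphic functions on the half-plane.
Let $\Fld$ be the algebraic closure of the field generated over $\Cplx$ by the functions $t_P$.

We show that $X$ is transcendental over $\Fld$.
Otherwise $\sum_{n=0}^Nh_n\Delta^n=0$, where the $h_n$ are entire of minimal type and $h_N\not\equiv0$.
Since $\Delta\sim e^k$ as $k\to+\infty$, the function $h_N$ would be exponentially small there, contrary to (P2).

For a row with a non-trivial point, $X$ is algebraic over $\Fld(y)$ by Eq.(\ref{eq:mu}).
So $y$ is transcendental over $\Fld$, and $y$ and the $\mu_P$ are algebraic over $\Fld(X)$.
If all poles are at most double, then $\Fld=\Cplx$, and Eq.(\ref{eq:y}) shows that $\tau_+\tau_-$ is algebraic over $\Cplx(X)$.

To prove the converse, we first show that $t_P=t_Q$ implies $\mu_P=\mu_Q$ for non-trivial points $P,Q$ of one row.
By Eq.(\ref{eq:mu}) the only other possibility is $\mu_P\mu_Q=1$.
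Take $P$ as the origin and let $k$ be real.
Proposition \ref{prop:T} (i), with $z$ arbitrarily close to $P$, shows that all entries of $T_L$ and $T_R$ are of minimal type.
With $z$ fixed in each window, it shows that $\beta_L$ and $\beta'_R$ are exponentially small.
Hence Eq.(\ref{eq:det}) gives
\begin{equation}
\mu_P=\frac{\beta_R\beta'_L}{\beta_L\beta'_L},\quad\beta_R\beta'_L=(2-t_P)\det T+O(e^{-ck}),\quad\beta_L\beta'_L=O(e^{-ck}).
\end{equation}
By (P2) there is a sequence $k\to+\infty$ on which $\log|2-t_P|=o(k)$.
On this sequence $\mu_P\to\infty$, and likewise $\mu_Q\to\infty$.
Thus $\mu_P\mu_Q\neq1$.

Let $t_1,\dots,t_r$ be the distinct traces at the non-trivial points of a row.
We have shown that
\begin{equation}
X^2=\mu_1^{n_1}\cdots\mu_r^{n_r},\qquad n_1,\dots,n_r\geq1.
\end{equation}
By Eq.(\ref{eq:mu}), $\Fld(y,\mu_s)=\Fld(y,\sqrt{4y-2-t_s})$.
The radicands are distinct linear polynomials with the same leading coefficient, so these $r$ quadratic extensions of $\Fld(y)$ are independent.
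Choose for each $s$ a root $\lambda_s$ of $\lambda+\lambda^{-1}=t_s$.
Then there is a place of $\Fld(y,\mu_1,\dots,\mu_r)$ over $\Fld$ at which $y=0$ and $\mu_s=\lambda_s$.
We extend it to the field generated by $X$ and by the functions $y$ and $\mu_P$ of all rows.
The value $\xi\in\Fld$ of $X$ satisfies $\xi^2=\prod_s\lambda_s^{n_s}$.

Assume now that $\tau_+\tau_-$ is algebraic over $\Cplx(X)$, and suppose $\xi\notin\Cplx$.
The valuation is then trivial on $\Cplx(X)$, so $\tau_+\tau_-=\prod_jy_j$ is a unit.
One factor vanishes at the place, hence another has a pole.
In the row of that factor all $\mu_P$ take the value $1$ by Eq.(\ref{eq:mu}).
So $\xi^2=1$, a contradiction.

Thus $\prod_s\lambda_s^{n_s}\in\Cplx$ for every choice of the roots.
Inverting one root, we obtain $\lambda_s^{2n_s}\in\Cplx$.
Therefore every $t_P$ is constant, and Proposition \ref{prop:irr} completes the proof.
\end{proof}

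\begin{prop} \label{prop:even}
Let $u$ be residue-free and let $P$ be a non-trivial pole of order at most two.
Then $u(P+x)=u(P-x)$.
\end{prop}
\begin{proof}
Take $P=0$ and choose $h>0$ such that no row lies in $0<|\im x|<h$.
Let $f$ be a solution in $-h<\im x<0$.
Let $f_L$ and $f_R$ be its continuations through the two windows next to $0$, and set
\begin{equation}
(Gf)(x)=f_R(-x)-f_L(-x).
\end{equation}
Then $Gf$ solves the equation with the potential $u(-x)$, and $G\neq0$.
We can write $Gf=G_1(x,E)f+G_2(x,E)f'$, where $G_1$ and $G_2$ are entire in $E$ and of exponential type in $k$.

Since $T_R-T_L$ has zero diagonal, we have
\begin{equation}
G\psi_+=(\beta_R-\beta_L)\varphi_-(-x),\qquad G\psi_-=(\beta'_R-\beta'_L)\varphi_+(-x).
\end{equation}
The functions $\varphi_\mp(-x)$ satisfy the same estimates (\ref{eq:psi}) as $\psi_\pm(x)$.
So for fixed $x$ and $\re k\geq1$,
\begin{equation}
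|G_1|+|kG_2|=O(|\beta_R-\beta_L|+|\beta'_R-\beta'_L|).
\label{eq:G12}
\end{equation}
The right-hand side is of minimal type by Proposition \ref{prop:T} (i).

It is also bounded as $k\to+\infty$ along the real axis.
To see this, continue the solutions from $-\I h/2$ to $\I h/2$ along the imaginary axis, passing $0$ on a semicircle of radius $1/k$.
Since $u=O(x^{-2})$, the factor (\ref{eq:growth}) remains bounded.
Hence $T_L$ and $T_R$ are bounded.

By (P3), the even function $G_1$ and the odd function $kG_2$ of $k$ are constant.
Thus $Gf=g(x)f$ with $g\not\equiv0$.
Substitution gives $2g'f'+\{g''+g\,(u(x)-u(-x))\}f=0$ for every solution $f$.
So $g$ is constant and $u(x)=u(-x)$.
\end{proof}

\begin{thm} \label{thm:resfree}
Let $u$ be a non-constant elliptic function with at most double poles, and let $\Lambda$ be the lattice of all its periods.
The following conditions are equivalent.\\
(i) $u$ is residue-free.\\
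(ii) Parallel lines have the same discriminant.\\
(iii) $u$ is a Picard potential or is of Heun type.
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition \ref{prop:res}.

Assume (i).
If all poles are trivial, then $u$ is a Picard potential, since the singularities are regular.
Otherwise we put the origin at a non-trivial pole.
By Proposition \ref{prop:even}, $u$ is even about $0$ and about every other non-trivial pole $P$.
Hence $2P\in\Lambda$.
All poles other than half-periods are thus trivial, and Eq.(\ref{eq:DG}) and evenness give the form (\ref{eq:Heuntype}).

Assume (iii).
A discriminant does not change when the line moves across trivial poles, which settles the Picard case.
For the potential (\ref{eq:Heuntype}), the closed geodesics of a given direction through the half-periods cut the torus into two cylinders.
These are exchanged by $x\to-x$, and (ii) follows.
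\end{proof}

\section{Monodromy of potentials of Heun type} \label{sec:Heun}

Let $u$ be given by Eq.(\ref{eq:Heuntype}).
In the variable $\wp(x)$, Eq.(\ref{eq:Hill}) is a Fuchsian equation on the Riemann sphere.
Its local monodromy is trivial except at the four points $\wp(\omega_i)$.
The monodromy $R_i$ about $\wp(\omega_i)$ has the eigenvalues $e^{-\pi\I l_i}$ and $e^{\pi\I(l_i+1)}$.
Hence $-\I R_i$ has determinant $1$ and trace
\begin{equation}
a_i=2\cos\pi\nu_i,\qquad\nu_i=l_i+1/2.
\end{equation}

Let $\Delta_j$ $(j=1,2,3)$ be the discriminant for the period $2\omega_j$.
A line with this period projects to a simple closed curve which separates $\wp(\omega_0)$ and $\wp(\omega_j)$ from the other two points.
We choose standard loops so that the product of the four $R_i$ is $1$ and $\Delta_j=\tr R_0R_j$.
Any basis of $\Lambda$ may be used here, because $SL(2,\Zint)$ acts by homeomorphisms on the four-punctured sphere.
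Fricke's relation (see \cite{Gol}) reads
\begin{equation}
\Delta_1^2+\Delta_2^2+\Delta_3^2-\Delta_1\Delta_2\Delta_3-4+A_1\Delta_1+A_2\Delta_2+A_3\Delta_3+B=0,
\label{eq:Fricke}
\end{equation}
where
\begin{align}
&A_1=a_0a_1+a_2a_3,\quad A_2=a_0a_2+a_1a_3,\quad A_3=a_0a_3+a_1a_2,\\
&B=a_0^2+a_1^2+a_2^2+a_3^2+a_0a_1a_2a_3.\nonumber
\end{align}
The seven traces $a_i,\Delta_j$ determine an absolutely irreducible representation up to conjugation \cite{Gol}.

For a Picard potential the shifts by periods commute.
So Eq.(\ref{eq:Fricke}) holds for it with $A_j=B=0$.

The points $\pm2\omega_j$ are the vertices of a convex hexagon.
Hence each $\Delta_j$ dominates the other two and the constants on some ray in the $k$-plane, and $1,\Delta_1,\Delta_2,\Delta_3$ are linearly independent.
It follows that {\it the discriminants determine the coefficients $A_j$ and $B$ in Eq.(\ref{eq:Fricke}).}

The following facts are known (see \cite{IIS,CL}).
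We include the short proof.

\begin{prop} \label{prop:D4}
(i) $A_1=A_2=A_3=B=0$ if and only if $l\in\Zint^4$ or $l$ satisfies Eq.(\ref{eq:half}).\\
(ii) Suppose that $l$ and $\tilde l$ give the same $A_j$ and $B$.
Then finitely many Euler transforms take $l$ to some $l'$ with $(\tilde a_0,\dots,\tilde a_3)=\pm(a'_0,\dots,a'_3)$.
\end{prop}
\begin{proof}
(i) Set $p=a_0a_1a_2a_3$.
The equations $A_j=0$ give $a_i^2a_j^2=-p$ for $i\neq j$.
If $p=0$, then at most one $a_i$ is non-zero, and $B=0$ shows that all vanish.
This means $l\in\Zint^4$.
If $p\neq0$, then all $a_i^2$ are equal, and $B=0$ gives $a_i^2=4$ and $p=-16$.
This is Eq.(\ref{eq:half}).
The converse follows by substitution.

(ii) In terms of $\nu$, an Euler transform consists of changes of sign followed by $\nu_i\to\nu_i-\sum_j\nu_j/2$.
These maps generate the Weyl group $W$ of the root system of type $D_4$ formed by $(\pm1,\pm1,\pm1,\pm1)$ and the permutations of $(\pm2,0,0,0)$.
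Its weight lattice is $\{n\in\Zint^4\,|\,\sum n_i\in2\Zint\}$.

Expand $A_1,A_2,A_3$ and $B-8$ in the exponentials $e^{\pi\I n\cdot\nu}$.
They are the sums over the $W$-orbits of the four fundamental weights.
Hence they generate the ring of invariants \cite[Chapter VI, \S3]{Bou}, and they separate the orbits on the corresponding torus.
So $\tilde\nu=\nu'+n$, where $\nu'\in W\nu$ and the entries of $n\in\Zint^4$ have the same parity.
\end{proof}

\section{Classification of finite-gap potentials} \label{sec:fingap}

\begin{thm} \label{thm:fingap}
Let $u$ be a non-constant elliptic function and let $\Lambda$ be the lattice of all its periods.
The following conditions are equivalent.\\
(i) $u$ is finite-gap along some line.\\
(ii) The series $\Pi_\ell$ converges for some line $\ell$, that is, the KdV integrals $\int_\ell w_n\,dx$ grow at most exponentially in $n$.\\
(iii) $u$ is finite-gap along every line.\\
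(iv) $u$ is a Picard potential, or $u$ is of Heun type with $l_0,l_1,l_2,l_3\in\Zint+1/2$ and $l_0+l_1+l_2+l_3\in2\Zint+1$.
\end{thm}
\begin{proof}
We take for $S$ the set of poles.
Clearly (iii) implies (i), and (i) implies (ii) by Proposition \ref{prop:mult} (iii).

Assume (ii).
Let $\delta$ be a primitive period not parallel to $\ell$, and scale it to $1$.
With a suitable orientation $\ell$ gives an ascending cycle, and $\tau_\pm=e^{\pm\Pi_\ell}$ by Proposition \ref{prop:unique} (ii).
Thus $\tau_+\tau_-=1$.
We apply Proposition \ref{prop:Galois} with $\mathcal K=\Mer_R$.
It shows that the multiplier $X$ of each strip extends meromorphically to $|k|>R$.
So $\Delta^2-4=(X-X^{-1})^2$ has no zero of odd order there, and $u$ is finite-gap along the lines parallel to $\delta$.
This proves (i).

Assume that $u$ is finite-gap along $\ell$, and let $\delta$ be as before.
We now apply Proposition \ref{prop:Galois} with $\mathcal K=\Mer$.
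For the multiplier $X$ of each strip it gives
\begin{equation}
\Mer(X)=\Mer(e^{\Pi_\ell})=\Mer\Big(\sqrt{\Delta_\ell^2-4}\Big).
\end{equation}
Hence $u$ is finite-gap along all lines parallel to $\delta$, and these have the same discriminant by Proposition \ref{prop:mult} (ii).
Since $\delta$ is arbitrary, $u$ is residue-free by Proposition \ref{prop:res}.
The lines parallel to $\ell$ then have the discriminant $\Delta_\ell$, and (iii) follows.

Since $\tau_+\tau_-=1$, all poles are at most double by Proposition \ref{prop:double}.
By Theorem \ref{thm:resfree}, $u$ is a Picard potential or is of Heun type.
In the second case we have $\Delta_j=2\cosh\Pi_j$ with $\Pi_1+\Pi_2+\Pi_3=0$.
So Eq.(\ref{eq:Fricke}) holds with $A_j=B=0$, and Proposition \ref{prop:D4} (i) applies.
If $l\in\Zint^4$, then evenness and Eq.(\ref{eq:DG}) show that $u$ is a Picard potential.
This proves (iv).

Finally assume (iv).
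Given a line, choose the basis of $\Lambda$ so that its period is $2\omega_1$.
Eq.(\ref{eq:Fricke}) with $A_j=B=0$ can be written as
\begin{equation}
(\Delta_1^2-4)(\Delta_3^2-4)=(2\Delta_2-\Delta_1\Delta_3)^2.
\end{equation}
So each zero of odd order of $\Delta_1^2-4$ is a zero of $\Delta_3^2-4$.
By Proposition \ref{prop:Floq}, the large zeros of $\Delta_j^2-4$ satisfy $|\re(2k\omega_j)|<1$.
These regions for $j=1$ and $j=3$ have a bounded intersection.
Hence there are finitely many common zeros, and (iii) holds.
\end{proof}

\begin{cor}
An elliptic potential which is not algebro-geometric has infinitely many gaps along every line, unless it has exactly four non-trivial poles modulo its period lattice.
The same conclusion holds whenever it has a pole whose order is not two.
\end{cor}

\begin{exa}
The second class in Theorem \ref{thm:fingap} (iv) is larger than the one in Proposition \ref{prop:Tak}.
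Take $N=1$ and $m_1=1$ in Eq.(\ref{eq:Heuntype}).
By the formula $4\wp(2x)=\sum_i\wp(x+\omega_i)$, the condition (\ref{eq:DG}) at $p=p_1$ becomes $\sum_i\nu_i^2\wp'(p+\omega_i)=0$.
Set $e_j=\wp(\omega_j)$.
For $l=(3/2,1/2,-1/2,-1/2)$ we find that
\begin{equation}
4\wp(x)+\wp(x+\omega_1)-\wp(2x)+2\wp(x-p)+2\wp(x+p)\qquad(2p\notin\Lambda)
\end{equation}
is finite-gap if and only if $4(\wp(p)-e_1)^2=(e_1-e_2)(e_1-e_3)$.
It is never algebro-geometric.
\end{exa}

\section{Isospectral potentials and integral transformations} \label{sec:isosp}

Let $H$ and $\tilde H$ be the operators with the elliptic potentials $u$ and $\tilde u$.
We call $\tilde u$ a {\it Darboux transform} of $u$ if $\tilde HD=DH$ for a non-zero differential operator $D$ whose coefficients are elliptic with periods $\Lambda$.
For all but finitely many $E$, such an operator is an isomorphism of the spaces of solutions, and it commutes with the monodromy.
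So a Darboux transformation preserves all discriminants.

\begin{thm} \label{thm:isosp}
Let $l\in\Cplx^4$ and let $\tilde u$ be an elliptic function whose lattice of periods is $\Lambda$.
The following conditions are equivalent.\\
(i) The discriminant of $\tilde u$ along some line equals that of $u_l$ for the same period.\\
(ii) The same holds for every line.\\
(iii) A translate of $\tilde u$ is a Darboux transform of a potential obtained from $u_l$ by finitely many Euler transforms.
\end{thm}
\begin{proof}
Condition (iii) implies (ii) by Proposition \ref{prop:Tak} (i), and (ii) implies (i).
We assume (i) for a line $\ell$ and write $u=u_l$.

{\it Step 1. The form of $\tilde u$.}
The formal periods of $u$ and $\tilde u$ for the period of $\ell$ agree by Proposition \ref{prop:Floq}.
Let $\delta$ be a primitive period not parallel to $\ell$.
Then $\tilde\tau_\pm=\tau_\pm$ by Proposition \ref{prop:unique} (i).

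As in the proof of Theorem \ref{thm:resfree}, $u$ is residue-free, and all its strips have the same multiplier $X$.
The conjugation $X\to X^{-1}$ exchanges $\tau_+$ and $\tau_-$, so $\tau_+\tau_-\in\Mer$.
We apply Proposition \ref{prop:Galois} to both potentials.
For the multiplier $\tilde X$ of any strip of $\tilde u$ it gives $\Mer(\tilde X)=\Mer(\tau_+)=\Mer(X)$.
Hence $\tilde X=X$ by Proposition \ref{prop:mult} (ii).

By Proposition \ref{prop:res}, $\tilde u$ is residue-free and (ii) holds.
Proposition \ref{prop:double}, applied to $u$ and then to $\tilde u$, shows that the poles of $\tilde u$ are at most double.
So $\tilde u$ is a Picard potential or is of Heun type.

The two potentials have the same coefficients $A_j$ and $B$.
We replace $u$ by the result of the Euler transforms in Proposition \ref{prop:D4} (ii), taking $\tilde l=0$ there if $\tilde u$ is a Picard potential.
After a translation of $\tilde u$ we are in one of two cases.
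\begin{itemize}
\item[(a)] Both $u$ and $\tilde u$ are Picard potentials.
\item[(b)] Both have the form (\ref{eq:Heuntype}), and $\tilde a_i=\varepsilon a_i$ with a common sign $\varepsilon$.
\end{itemize}

{\it Step 2. An isomorphism of the monodromy.}
Let $S$ consist of the half-periods and the poles of both potentials.
Fix a point $x_0$ close to $0$ and not on $\Rea\omega_1\cup\Rea\omega_3$.
We use two periods $\delta$, one from $\{\pm2\omega_1\}$ and one from $\{\pm2\omega_3\}$.
We choose the signs so that, in each case, $x_0$ lies in the strip just below $0$ after scaling.

We construct an isomorphism $G$ of the spaces of solutions at $x_0$ which is defined over $\Mer$ and commutes with the monodromy on $(\Cplx\setminus S)/\Lambda$.
For both periods $\delta$ it will satisfy
\begin{equation}
G\psi_\pm=c_\pm\tilde\psi_\pm,\qquad|c_+/c_-|\to1\quad(k\to\infty,\ \re k\geq1).
\label{eq:cpm}
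\end{equation}

In case (a), the shifts by $\Lambda$ are simultaneously diagonalized over $\Mer(X)$, with characters $\chi^{\pm1}$.
The traces for the two potentials agree, hence so do these characters.
Normalize the eigenfunctions by the value $1$ at $x_0$, and let $G$ match those with the same character.
Then $G$ is invariant under $X\to X^{-1}$, so it is defined over $\Mer$.
The eigenfunctions are the Floquet solutions for both periods, and Eq.(\ref{eq:psi}) gives Eq.(\ref{eq:cpm}).

In case (b) we may take $\varphi_\pm(x)=\psi_\mp(-x)$ in the strip above $0$.
Let $Rf(x)=f_R(-x)$, in the notation of Proposition \ref{prop:even}.
This is the monodromy along a simple loop about $\wp(0)=\infty$, and
\begin{equation}
R\psi_+=T_{-+}\psi_++T_{++}\psi_-,\qquad R\psi_-=T_{--}\psi_++T_{+-}\psi_-.
\label{eq:R}
\end{equation}
Since $T_{++}T_{--}\neq0$, the operator $R$ has no common eigenvector with the shift by $\delta$.
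So the representations $(R_i)$ and $(\varepsilon\tilde R_i)$ are absolutely irreducible.
They have the same seven traces.
Hence there is an invertible $G$ with $GR_i=\varepsilon\tilde R_iG$, and it can be taken over $\Mer$ because these equations are linear.

The monodromy on the torus consists of the words of even length in the $R_i$, so $G$ commutes with it.
In particular $G\psi_\pm=c_\pm\tilde\psi_\pm$.
From $GR=\varepsilon\tilde RG$ and Eq.(\ref{eq:R}) we obtain
\begin{equation}
c_-T_{++}=\varepsilon c_+\tilde T_{++},\qquad c_+T_{--}=\varepsilon c_-\tilde T_{--}.
\end{equation}
Proposition \ref{prop:T} (ii) now gives Eq.(\ref{eq:cpm}), by the first equality for $\im k\leq0$ and by the second for $\im k\geq0$.

{\it Step 3. The differential operator.}
Let $G(x,E)$ be the matrix which sends $(f,f')$ to $(Gf,(Gf)')$ at a point $x$ near $x_0$.
The functions $G_{ab}G_{cd}/\det G$ are meromorphic in $E$.
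By Eqs.(\ref{eq:psi}), (\ref{eq:cpm}) they are $O(|E|)$ for $\re(k\delta)\geq1$, where $k$ is the unscaled variable.
Every large $E$ satisfies this inequality for one of the two periods $\delta$ and one choice of $k$.
So these functions are rational in $E$ and are $O(|E|)$ at infinity.

We multiply $G$ by an element of $\Mer$ so that $G(x_0,E)$ becomes a polynomial in $E$.
Then $G(x,E)$ is entire in $E$, and $\det G$ is a polynomial independent of $x$.
The bound just obtained shows that $G(x,E)$ is a polynomial in $E$ whose degree is bounded independently of $x$.

Its coefficients extend to single-valued $\Lambda$-periodic functions on $\Cplx\setminus S$, because $G$ commutes with the monodromy.
They are meromorphic on $\Cplx$, because the singularities of both equations are regular.
Write $Gf=\sum_nE^n(g_nf+h_nf')$ and set $D=\sum_n(g_n+h_n\,d/dx)H^n$.
Then $D\neq0$, and $\tilde HD-DH$ annihilates the solutions of Eq.(\ref{eq:Hill}) for all $E$.
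Hence $\tilde HD=DH$, which proves (iii).
\end{proof}

For $l=0$ we obtain the elliptic counterpart of Gasymov's potentials.

\begin{cor} \label{cor:free}
A non-constant elliptic potential has the free discriminant $2\cos(\gamma\sqrt E)$ along a line with period $\gamma$ if and only if a translate of it is a Darboux transform of $\wp(x)-\wp(2x)$, where $\wp$ belongs to its period lattice.
\end{cor}
\begin{proof}
The orbit of $\nu=(1/2,1/2,1/2,1/2)$ under $W$ consists of its changes of sign and the permutations of $(\pm1,0,0,0)$.
The corresponding potentials are $0$ and the translates of $\wp(x)-\wp(2x)$ by half-periods.
By Theorem \ref{thm:isosp}, it remains to show that a Darboux transform $\tilde u$ of $0$ vanishes.

Comparing the leading coefficients in $\tilde HD=DH$, we see that $\tilde u$ is the derivative of an elliptic function.
It is also a Picard potential, so $\tilde u=C+\sum_jm_j(m_j+1)\wp(x-p_j)$ with $m_j\geq1$.
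By Legendre's relation both properties can hold only if $\tilde u=0$.
\end{proof}

The potential $\wp(x)-\wp(2x)$ is $u_l$ for $l=(1/2,-1/2,-1/2,-1/2)$.
This equation was studied by Valent \cite{Val} and Ruijsenaars \cite{Rui}, and its discriminant is computed in \cite{Tak}.

\section{Summary and concluding remarks}

We have determined all elliptic potentials with finitely many gaps along a line (Theorem \ref{thm:fingap}).
Besides the algebro-geometric ones there is exactly one class.
It has the exponents that Euler's transformation produces from integer couplings, and it may have additional trivial poles.
We have also determined all elliptic potentials with period lattice $\Lambda$ which share one discriminant with a Heun potential (Theorem \ref{thm:isosp}).
Both results rest on the description of residue-free potentials in Theorem \ref{thm:resfree}.

We have not counted the solutions of the algebraic equations (\ref{eq:DG}) for the points $p_j$.
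We have also not treated the inverse problem for two different period lattices, or for potentials which are not residue-free.
Proposition \ref{prop:unique} remains valid in the latter case, but the strips then have different multipliers.

\appendix

\section{Asymptotic estimates and the proofs of Propositions \ref{prop:Floq}, \ref{prop:T} and \ref{prop:irr}}

We begin with the truncated series.
Choose $0<r\leq1$ such that $K$ is at distance at least $2r$ from $S$.
Set $d(x)=\min(\mathrm{dist}(x,S)-r,1)$.
We claim that, where $d>0$,
\begin{equation}
|w_n(x)|\leq A^nn!\,d(x)^{-n},\qquad A=\max\Big(2,\sup_{d>0}|u|\Big).
\end{equation}
This holds for $n=1$.
Assume it up to $n$.
Cauchy's estimate on the circle of radius $d/(n+1)$ gives $|w_n'|\leq eA^n(n+1)!\,d^{-n-1}$.
The sum in Eq.(\ref{eq:w}) is at most $A^n(n+1)!\,d^{-n-1}$.
Since $(e+1)/2\leq A$, the claim follows for $n+1$.

Let $\theta\leq r/(eA)$ and $N=\lfloor\theta|k|\rfloor$.
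On $K$ the term $w_nk^{-n}$ is bounded by $(A/r)^nn!\,|k|^{-n}$.
For $n\leq N$ these bounds decrease with ratio at most $1/e$.
Hence $w^\circ=k+O(1/k)$, and $w$ is the asymptotic expansion of $w^\circ$.
The error
\begin{equation}
\rho=(w^\circ)'+(w^\circ)^2-u-k^2=w_N'k^{-N}+\sum_{\substack{1\leq i,j\leq N\\ i+j\geq N}}w_iw_jk^{-i-j}
\end{equation}
is $O(N^2e^{-N})$, so it is exponentially small.

For a solution $f$, the difference $q=f'/f-w^\circ$ satisfies
\begin{equation}
q'=-2w^\circ q-q^2-\rho.
\label{eq:q}
\end{equation}
Consider a path of bounded length in $K$ on which $\re(k\,dx)\geq0$.
The factor $\exp(-2\int w^\circ dx)$ is bounded on each of its subarcs.
By variation of constants, {\it if $q$ is exponentially small at the initial point, then it is so along the whole path.}

\begin{proof}[Proof of Proposition \ref{prop:Floq}]
Integrate Eq.(\ref{eq:q}) from $x$ to $x+1$.
The factor $\exp(-2\int w^\circ dx)$ has modulus at most $e^{-2}(1+o(1))$.
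Choose $c$ such that $\rho=o(e^{-c|k|})$.
Then the map $q(x)\to q(x+1)$ sends the disc $|q|\leq e^{-c|k|}$ into itself.
A fixed point gives a periodic $q$.
The function $\psi_+=\exp\int(w^\circ+q)\,dx$ has the required properties, and $|X|>1$.

We obtain $\psi_-$ by replacing $k$ with $-k$ and integrating to the left.
Its multiplier has modulus less than $1$, so it equals $X^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
(i) Use Eq.(\ref{eq:psi}) at the points $z\pm\I\eta$, and Eq.(\ref{eq:growth}) on the segment between them.
This gives $T_{\epsilon'\epsilon}(z)=O(e^{4\eta|k|}|e^{(\epsilon-\epsilon')kz}|)$ for every small $\eta>0$.

(ii) Fix a small $h>0$ and set $z^+=z+\I h$.
If $\im k\leq0$, then $\re(k\,dx)\geq0$ on the segment from $z-\I h$ to $z^+$.
So $\psi_+'/\psi_+-w^\circ$ remains exponentially small up to $z^+$.
Evaluating Wronskians at $z^+$, we obtain
\begin{equation}
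T_{++}(z)=\frac{\psi_+}{\varphi_+}\cdot\frac{\psi_+'/\psi_+-\varphi_-'/\varphi_-}{\varphi_+'/\varphi_+-\varphi_-'/\varphi_-}=\frac{\psi_+(z^+)}{\varphi_+(z^+)}\,(1+O(e^{-c|k|})).
\end{equation}
In particular $T_{++}=1+O(1/k)$.

Substitute this into Eq.(\ref{eq:tau}).
Up to the factor $1+O(e^{-c|k|})$, the function $\tau_+$ becomes the product over $j$ of the ratios $\psi_+(z_{j+1}^+)/\psi_+(z_j^+)$.
Here $\psi_+$ belongs to $\Sigma_j$, and $z_{m+1}=z_1+\gamma$.
With the same accuracy each ratio equals $\exp\int w^\circ dx$, taken through $\Sigma_j$ and across the next row.
Together these paths form a cycle homotopic to $\Gamma$ on the punctured torus.
This proves the estimate for $\tau_+$.

For $T_{--}$ and $\tau_-$ we replace $k$ with $-k$ and use the oddness of $\Pi_\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
Let $P=0$ and $u=bx^{-n}(1+O(x))$, where $n\geq3$ and $b\neq0$.
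Set $x=s\zeta$, $k^2=bs^{-n}$ and $\kappa^2=bs^{2-n}$.
On compact subsets of $\Cplx\setminus\{0\}$ the equation becomes
\begin{equation}
\frac{d^2f}{d\zeta^2}=\kappa^2(p(\zeta)^2+O(s))f,\qquad p(\zeta)^2=1+\zeta^{-n}.
\end{equation}
Letting $s\to0$ along a suitable ray, we can make $\kappa\to\infty$ with any prescribed argument.

We construct a loop about $0$ on which $\re(\kappa p\,d\zeta)>0$ for a continuous branch of $p$.
The flat metric $|p\,d\zeta|$ on $\Cplx\setminus\{0\}$ is complete, and it has cone angle $3\pi$ at each zero of $p^2$.
Loops about $0$ which stay near either end are long.
So there is a shortest loop in the class of the unit circle.
It consists of finitely many straight segments, which meet at cone points with angles at least $\pi$ on both sides (see \cite{Str}).

Choose $\arg\kappa$ so that $\re(\kappa p\,d\zeta)$ vanishes on none of the segments.
At a cone point, the three rays on which it vanishes bound three sectors of angle $\pi$.
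The incoming and outgoing segments lie in different sectors, and any two of the sectors are adjacent.
We round off the corner across their common ray, keeping $\re\int\kappa p\,d\zeta$ strictly monotone.
This gives the required loop, on which the branch of $p$ is fixed by positivity.

The function $q=(\kappa f)^{-1}df/d\zeta-p$ satisfies
\begin{equation}
dq/d\zeta=\kappa(-2pq-q^2+O(s))-dp/d\zeta.
\end{equation}
Let $\eta>0$ be small and let $|\kappa|$ be large.
Then $|q|$ decreases along the loop whenever $|q|=\eta$.
So one circuit maps the disc $|q|\leq\eta$ into itself, and there is a fixed point.
The corresponding solution is an eigenvector of $M_P$ with the eigenvalue $\exp(\kappa\oint(p+q)\,d\zeta)$.
This tends to infinity with $\kappa$.
Hence $t_P$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} G. Ba\c{s}ar and G. V. Dunne, Resurgence and the Nekrasov--Shatashvili limit: connecting weak and strong coupling in the Mathieu and Lam\'e systems, arXiv:1501.05671.

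\bibitem{Boas} R. P. Boas, {\it Entire Functions}, Academic Press, New York, 1954.

\bibitem{Bou} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{CL} S. Cantat and F. Loray, Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation, Ann. Inst. Fourier {\bf 59} (2009), 2927--2978.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, A theory of generalized Lam\'e curves, arXiv:2604.21880.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem{Gas} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, Funct. Anal. Appl. {\bf 14} (1980), 11--15.

\bibitem{GW} F. Gesztesy and R. Weikard, Picard potentials and Hill's equation on a torus, Acta Math. {\bf 176} (1996), 73--107.

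\bibitem{GW2} F. Gesztesy and R. Weikard, Elliptic algebro-geometric solutions of the KdV and AKNS hierarchies -- an analytic approach, Bull. Amer. Math. Soc. {\bf 35} (1998), 271--317.

\bibitem{Gol} W. M. Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, in {\it Handbook of Teichm\"uller Theory II}, Eur. Math. Soc., Z\"urich, 2009, 611--684.

\bibitem{HN} L. Hollands and A. Neitzke, Spectral networks and Fenchel--Nielsen coordinates, Lett. Math. Phys. {\bf 106} (2016), 811--877.

\bibitem{IIS} M. Inaba, K. Iwasaki and M.-H. Saito, B\"acklund transformations of the sixth Painlev\'e equation in terms of Riemann--Hilbert correspondence, Int. Math. Res. Not. {\bf 2004}, 1--30.

\bibitem{KS} A. Ya. Kazakov and S. Yu. Slavyanov, Integral relations for Heun-class special functions, Theoret. Math. Phys. {\bf 107} (1996), 733--739.

\bibitem{KhS} A. Khare and U. Sukhatme, Complex periodic potentials with a finite number of band gaps, arXiv:quant-ph/0602105.

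\bibitem{Rui} S. N. M. Ruijsenaars, Hilbert--Schmidt operators vs. integrable systems of elliptic Calogero--Moser type III. The Heun case, SIGMA {\bf 5} (2009), 049.

\bibitem{Smi} A. O. Smirnov, Finite-gap solutions of the Fuchsian equations, Lett. Math. Phys. {\bf 76} (2006), 297--316.

\bibitem{Str} K. Strebel, {\it Quadratic Differentials}, Springer, Berlin, 1984.

\bibitem{Tak} K. Takemura, Integral transformation of Heun's equation and some applications, arXiv:1008.4007.

\bibitem{Tit} E. C. Titchmarsh, {\it The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Tre} A. Treibich, Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth, arXiv:2501.16483.

\bibitem{TV} A. Treibich and J.-L. Verdier, Rev\^etements exceptionnels et sommes de 4 nombres triangulaires, Duke Math. J. {\bf 68} (1992), 217--236.

\bibitem{Val} G. Valent, An integral transform involving Heun functions and a related eigenvalue problem, SIAM J. Math. Anal. {\bf 17} (1986), 688--703.

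\bibitem{Vor} A. Voros, The return of the quartic oscillator. The complex WKB method, Ann. Inst. H. Poincar\'e Sect. A {\bf 39} (1983), 211--338.

\end{thebibliography}

\end{document}
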